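# MAHLER MEASURE OF TWISTED ALEXANDER POLYNOMIALS AND HYPERBOLIC VOLUME

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Let $l$ be a hyperbolic link in a homology $3$-sphere, and let $\Delta_{l,k}$ be its multivariable Alexander polynomial twisted by the $(2k+1)$-dimensional symmetric power of the holonomy. For $k\ge 2$ we compute the logarithmic Mahler measure of $\Delta_{l,k}$ exactly, in terms of the volume, the cusp shapes and the null-homologous closed geodesics. For one fixed $k$, it is comparable over all hyperbolic links to the volume plus an explicit term from short null-homologous geodesics. This gives a positive answer, for twisted polynomials, to a question of Silver and Williams. The results extend to all orientable hyperbolic $3$-manifolds of finite volume, and the resulting set of measures satisfies the analogues of the conjectures of Lehmer and Boyd.

## 1. Introduction.

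For a nonzero complex rational function $f(u_1,\ldots,u_d)$, let $m(f)$ be the mean of $\log|f|$ over the torus $|u_1|=\cdots=|u_d|=1$. The *Mahler measure* of $f$ is $e^{m(f)}$. Lehmer [**Leh33**] asked whether the positive values of $m$ on integer polynomials can be arbitrarily small. Boyd [**Boy81**] conjectured that its values on integer polynomials in any number of variables form a closed set.

Silver and Williams [**SW04**] studied $m(\Delta_l)$, where $\Delta_l$ is the Alexander polynomial of a link $l=l_1\cup\cdots\cup l_d$. Let $l(q)$ be the result of $1/q$ surgery on $l_d$. They showed that $m(\Delta_{l(q)})\to m(\Delta_l)$ unless all linking numbers of $l_d$ with the other components vanish. In the exceptional case the Mahler measure divided by $q$ has a limit. Hyperbolic volume also converges under surgery, and they asked whether the two invariants are significantly related [**SW04**, Question 5.9].

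The classical polynomial does not control the volume. Kalfagianni [**Kal04**] found hyperbolic knots with $m(\Delta_l)=0$ and arbitrarily large volume, and Silver, Stoimenow and Williams [**SSW06**] found alternating ones.

The evidence is better for polynomials twisted by the holonomy. Friedl and Jackson [**FJ11**] observed numerically that volume correlates with the measure of the torsion polynomial of [**DFJ12**]. Building on work of Müller [**Mül12**], Menal-Ferrer and Porti [**MP14**] and Goda [**God17**], Bénard, Dubois, Heusener and Porti [**BDHP22**] proved that
$$\lim_{k\to\infty} m(\Delta_{l,k})/k^2=\operatorname{vol}(l)/\pi$$
for each hyperbolic link with vanishing linking numbers. Here $\Delta_{l,k}$ is twisted by the symmetric power of dimension $2k+1$. Their theorem concerns one link and infinitely many polynomials. It does not compare the volume with any single polynomial invariant as the link varies. We obtain such a comparison.

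Fix a Margulis constant $\mu\le 1/2$ for orientable hyperbolic $3$-manifolds. Let $S(l)$ be the sum of $\log(1/\ell_\gamma)$ over the unoriented, null-homologous prime geodesics $\gamma$ in the complement of $l$ that have length $\ell_\gamma<\mu$.

**Theorem 1.1.** There is an absolute constant $C_0$ such that, for every hyperbolic link $l$ in a homology $3$-sphere and every $k\ge2$,
$$\Big({k^2\over\pi}-C_0k\Big)\operatorname{vol}(l)+{1\over2}S(l)\ \le\ m(\Delta_{l,k})\ \le\ \Big({k^2\over\pi}+C_0k\Big)\operatorname{vol}(l)+\Big(k+{1\over2}\Big)S(l).$$

Thus for one fixed $k$ the measure $m(\Delta_{l,k})$ bounds the volume of every hyperbolic link. A fixed $k$ also determines the volume to within one percent for all links with $S(l)=0$.

Theorem 1.1 comes from an exact formula, Theorem 2.2. Our analytic input is Park's product formula for the torsion of a closed manifold [**Par19**]. The idea of reaching cusped manifolds through Dehn filling is taken from [**MP14**], [**BDHP22**] and [**Par17**]. The last of these extends the product formula to cusped manifolds without an abelian twist, and modular functions of the cusp shapes occur there too. What is new here is the formula for the Mahler measure, the estimates that are uniform in the manifold, and their consequences.

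## 2. Mahler measure and volume.

Let $N$ be an orientable hyperbolic $3$-manifold of finite volume, closed or cusped. Let $\rho_k$ be the composite of its holonomy with $\mathrm{Sym}^{2k}:PSL_2(\mathbf C)\to SL_{2k+1}(\mathbf C)$. Throughout,
$$k\ge2,\qquad c_k={1\over\pi}\Big(k^2+k+{1\over6}\Big).$$
We write $\tau(N,\sigma)$ for the Reidemeister torsion of a compact core of $N$ with respect to an acyclic representation $\sigma$. As in [**Tur01**], it is normalized so that a circle $\gamma$ has torsion $\det(\sigma(\gamma)-1)^{-1}$.

**Definition 2.1.** A pair $(N,\alpha)$ is *admissible* if $\alpha:\pi_1N\to\mathbf Z^d$, $d\ge0$, is an epimorphism that is nontrivial on every cusp subgroup. Its *twisted Alexander polynomial* is
$$\Delta_k(N,\alpha)=\tau(N,\ \rho_k\otimes u^\alpha)\in\mathbf C(u_1,\ldots,u_d).$$

The required acyclicity is explained in section 4. The torsion is determined up to sign and monomial factors, so its measure is well defined. A hyperbolic link complement with its abelianization map is admissible, and gives the polynomial $\Delta_{l,k}$.

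By a *geodesic* we mean a prime closed geodesic, oriented unless we say otherwise. If $\gamma$ has complex length $\ell_\gamma+i\theta_\gamma$, put
$$z_\gamma=e^{-(\ell_\gamma+i\theta_\gamma)}.$$
This number is unchanged when $\gamma$ is reversed. We call $\gamma$ *short* if $\ell_\gamma<\mu$, and *null* if $\alpha(\gamma)=0$.

Let $T$ be a cusp torus. If $\alpha$ is injective on $\pi_1T$, put $y_T=0$. Otherwise its kernel is generated by a primitive class $\lambda$, and we put
$$y_T=\operatorname{area}(T)/\operatorname{length}(\lambda)^2 .$$
For a link, $y_T\ne0$ exactly when the corresponding component has zero linking number with each of the others.

**Theorem 2.2.** For every admissible pair,
$$m(\Delta_k(N,\alpha))=c_k\operatorname{vol}(N)-{\pi\over6}\sum_Ty_T+\sum_{\gamma\ \mathrm{null}}\ \sum_{a>k}\log|1-z_\gamma^a| .$$
The series converges absolutely.

Write $\sum'$ for a sum over the unoriented short null geodesics, and put $S(N,\alpha)=\sum'\log(1/\ell_\gamma)$. The next result contains Theorem 1.1.

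**Theorem 2.3.** There is an absolute constant $C_0$ such that the following hold for every admissible pair. Here $m=m(\Delta_k(N,\alpha))$, $V=\operatorname{vol}(N)$ and $S=S(N,\alpha)$.

(1) $\displaystyle\Big|\,m-c_kV-{\sum_\gamma}'\Big({1\over2}\log{1\over\ell_\gamma}-2\sum_{a=1}^k\log|1-z_\gamma^a|\Big)\Big|\le C_0V.$

(2) $\displaystyle {1\over2}S-C_0kV\ \le\ m-{k^2\over\pi}V\ \le\ \Big(k+{1\over2}\Big)S+C_0kV.$

The two cases found by Silver and Williams persist after twisting. Theorem 2.2 gives a geometric reason for them: the core of the surgery is a short geodesic, and it contributes only when it is null.

**Theorem 2.4.** Let $l=l_1\cup\cdots\cup l_d$, $d\ge2$, be a hyperbolic link in a homology $3$-sphere.

(1) If ${\rm Lk}(l_i,l_d)\neq0$ for some $i<d$, then $\displaystyle\lim_{q\to\infty}m(\Delta_{l(q),k})=m(\Delta_{l,k})$.

(2) Otherwise $m(\Delta_{l(q),k})-(2k+1)\log q$ has a finite limit as $q\to\infty$.

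Let $\mathcal L_k$ be the set of all numbers $m(\Delta_k(N,\alpha))$, and let $\mathcal L_k^{(n)}$ be its $n$th derived set, with $\mathcal L_k^{(0)}=\mathcal L_k$. Put $k_0=\max(2,\lceil2\pi C_0\rceil)$.

**Theorem 2.5.** Assume that $k\ge k_0$.

(1) For each $B$, the manifolds $N$ with $m(\Delta_k(N,\alpha))\le B$ for some admissible $\alpha$ are Dehn fillings of finitely many hyperbolic manifolds.

(2) The set $\mathcal L_k$ is closed.

(3) There is an absolute constant $c>0$ such that $\mathcal L_k^{(n)}\subset[\,ck^2(n+1),\infty)$ for all $n\ge0$.

**Remarks 2.6.** 1. The case $n=0$ of (3) is the analogue of Lehmer's conjectured gap, and (2) is the analogue of Boyd's conjecture. The polynomials $\Delta_k$ generally do not have integer coefficients, and nothing is claimed about the original conjectures.

2. In Theorem 2.4(2) the volume stays bounded, and the proof shows that $S=2\log q+O(1)$. Hence the coefficient $k+\frac12$ in Theorem 1.1 cannot be lowered.

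3. We have not computed $C_0$. The proof would give a large value.

## 3. Geodesics, lattices and Dehn filling.

The letter $C$ denotes positive absolute constants, which may change from line to line.

The *thin part* of $N$ consists of the points that lie on an essential loop of length less than $\mu$. It is a disjoint union of cusp neighborhoods and of tubes about the short geodesics. Its complement, the *thick part*, is nonempty. See [**Thu79**, Chapter 5].

**Lemma 3.1.** Let $V=\operatorname{vol}(N)$.

(1) The number of short geodesics is at most $CV$, and $b_1(N)+1\le CV$.

(2) For $L\ge\mu$ and any complex numbers $\xi_\gamma$ of modulus $1$,
$$\sum_{\ell_\gamma\ge L}\ \sum_{a>k}\big|\log|1-\xi_\gamma z_\gamma^a|\big|\le CVe^{-L}.$$

**Proof.** Choose a maximal $\mu$-separated subset $X$ of the thick part. The balls of radius $\mu/2$ about its points are embedded and disjoint, so $1\le|X|\le CV$. The preimage of $X$ in $\mathbf H^3$ is also $\mu$-separated. Hence at most $CVe^{2R}$ geodesic arcs of length at most $R$ have both ends in $X$.

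A point on the boundary of the tube about a short geodesic $\gamma$ is thick. It lies on a loop of length $\mu$ that represents a nonzero power of $\gamma$. That power is therefore represented by a loop of length at most $3\mu$ based in $X$. Distinct unoriented geodesics have nonconjugate powers, which gives the first assertion.

Any loop can be pushed into the thick part. It can then be pushed into the graph with vertex set $X$ whose edges are the geodesic arcs of length at most $3\mu$. This bounds $b_1(N)$.

A geodesic that is not short meets the thick part. It is therefore freely homotopic to a loop of length at most $\ell_\gamma+2\mu$ based in $X$. So at most $CVe^{2R}$ geodesics have $\mu\le\ell_\gamma\le R$. For each of them the inner sum in (2) is at most $Ce^{-3\ell_\gamma}$, because $k\ge2$ and $|z_\gamma|\le e^{-\mu}$. Summing over unit intervals of length gives (2). ∎

Tubes and cusps will both be handled with the Dedekind eta function. Let $\Lambda\subset\mathbf C$ be a lattice and $\lambda$ a primitive vector. Write $\Lambda=\lambda(\mathbf Z+\mathbf Zw)$, where $y=\operatorname{Im}w=\operatorname{area}(\mathbf C/\Lambda)/|\lambda|^2$. Define
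$$H(\Lambda)=\log\big(y^{1/2}|\eta(w)|^2\big)={1\over2}\log y-{\pi y\over6}+2\sum_{a\ge1}\log|1-e^{2\pi iaw}|.\tag{3.1}$$
By the transformation law of $\eta$, this is independent of $\lambda$ and $w$. It is a continuous function of the similarity class of $\Lambda$.

Let $Y(\Lambda)$ be the value of $y$ for a shortest vector. Then $Y(\Lambda)\ge\sqrt3/2$, and (3.1) gives
$$|H(\Lambda)|\le C\,Y(\Lambda).\tag{3.2}$$

A cusp $T$ has a translation lattice $\Lambda_T$, defined up to similarity. To a geodesic $\gamma$ we attach the lattice
$$\Lambda_\gamma=\mathbf Z\cdot2\pi i+\mathbf Z\cdot(\ell_\gamma+i\theta_\gamma),$$
of covolume $2\pi\ell_\gamma$. Taking $\lambda=2\pi i$ in (3.1), we have $y=\ell_\gamma/2\pi$ and $e^{2\pi iw}=z_\gamma$. Hence
$$2\sum_{a\ge1}\log|1-z_\gamma^a|=H(\Lambda_\gamma)+{1\over2}\log{2\pi\over\ell_\gamma}+{\ell_\gamma\over12}.\tag{3.3}$$

The numbers $H(\Lambda_\gamma)$ and $y_T$ are unbounded as $N$ varies. The next lemma shows that the volume controls them.

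**Lemma 3.2.** $\displaystyle\sum_TY(\Lambda_T)+\sum_{\gamma\ \mathrm{short}}Y(\Lambda_\gamma)\le C\operatorname{vol}(N).$

**Proof.** In a cusp, take the horospherical torus whose shortest translation has Euclidean length $\mu$. Its area is $\mu^2Y(\Lambda_T)$. The region beyond it lies in the thin part and has volume $\mu^2Y(\Lambda_T)/2$.

Let $\gamma$ be short, and let $v=n(\ell_\gamma+i\theta_\gamma)+2\pi in'$ be a shortest nonzero vector of $\Lambda_\gamma$. Then
$$|v|^2=2\pi\ell_\gamma/Y(\Lambda_\gamma)<4\pi^2,$$
so $n\ne0$. The isometry $\gamma^n$ moves a point at distance $r$ from its axis by at most $|v|\cosh r$. The tube about $\gamma$ therefore contains all points with $\cosh r<\mu/|v|$. A tube of radius $r$ has volume $\pi\ell_\gamma\sinh^2r$, so ours has volume at least
$$\pi\ell_\gamma\Big({\mu^2\over|v|^2}-1\Big)={\mu^2\over2}Y(\Lambda_\gamma)-\pi\ell_\gamma .$$
Add these estimates over the components of the thin part, and apply Lemma 3.1(1). ∎

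We recall the facts about Dehn filling that we need. See [**Thu79**, Chapters 4–6] and [**NZ85**], and [**MP14**, section 6] for part (3).

**Lemma 3.3.** [Thurston, Jørgensen] Let $N_j$ be obtained from $N$ by filling a fixed, possibly empty, set of cusps along slopes that tend to infinity. Then $N_j$ is hyperbolic for large $j$, and the following hold.

(1) The volumes and the shapes of the unfilled cusps converge to those of $N$. After conjugation, the holonomies of the $N_j$, pulled back to $\pi_1N$, converge to the holonomy of $N$.

(2) The core $\gamma_j$ of the filling of a cusp $T$ is a geodesic whose length tends to $0$. Complex length gives an isomorphism $v_j:\pi_1T\to\Lambda_{\gamma_j}$ that sends the filling slope to $2\pi i$. Up to complex scalars, $v_j$ converges to the isomorphism $\pi_1T\to\Lambda_T$.

(3) Suppose that $L>0$ is not the length of a geodesic of $N$. For large $j$, the map $\pi_1N\to\pi_1N_j$ matches the geodesics of $N$ shorter than $L$ bijectively with the geodesics of $N_j$, other than cores, shorter than $L$. The corresponding numbers $z_\gamma$ converge.

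Moreover, for each $V$, the orientable hyperbolic $3$-manifolds of volume at most $V$ are fillings of finitely many hyperbolic manifolds. Every sequence of them has a subsequence of the form described above.

## 4. Proof of Theorem 2.2.

We quote three results. The first is the absolute value of Park's formula [**Par19**]; see also [**Par17**, Theorem 3.1]. His index $n$ is our $k+1$, and his torsion is the reciprocal of ours.

**Lemma 4.1.** [Park] If $N$ is closed, then $\rho_k$ is acyclic and
$$\log|\tau(N,\rho_k)|=c_k\operatorname{vol}(N)+\sum_\gamma\sum_{a>k}\log|1-z_\gamma^a| .$$

**Lemma 4.2.** [**BDHP22**, sections 1 and 2.1] Let $(N,\alpha)$ be admissible with $d=1$, and let $|\zeta|=1$. If the character $\zeta^\alpha$ is nontrivial on every cusp subgroup, then $\rho_k\otimes\zeta^\alpha$ is acyclic. The condition is vacuous when $N$ is closed.

**Lemma 4.3.** [Boyd–Lawton; **Law83**] For a nonzero complex Laurent polynomial $f$ in $d$ variables,
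$$\lim_{n\to\infty}m\big(f(t,t^n,\ldots,t^{n^{d-1}})\big)=m(f).$$

A complex of free modules over a Laurent polynomial ring is acyclic over the fraction field as soon as one specialization is acyclic. So Lemma 4.2 justifies Definition 2.1 for $d=1$. For $d\ge2$, apply it to the homomorphism $\alpha_n$ of Step 4 below.

**Proof of Theorem 2.2.** Absolute convergence follows from Lemma 3.1. If $d=0$, then $N$ is closed and the theorem is Lemma 4.1. Steps 1–3 treat $d=1$. For $|\xi|=1$ put
$$G(\gamma,\xi)=\sum_{a>k}\log|1-\xi z_\gamma^a| .$$
Given a prime $p$, we write $\sum_\zeta$ for a sum over the $p$th roots of unity other than $1$.

*Step 1: closed manifolds.* Let $W$ be a closed orientable hyperbolic $3$-manifold. Let $\beta:\pi_1W\to\mathbf Z/p$ be onto, with associated cover $\widetilde W$. The twisted chain complex of $\widetilde W$ splits according to the characters of $\mathbf Z/p$. Hence
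$$\log|\tau(\widetilde W,\rho_k)|=\log|\tau(W,\rho_k)|+\sum_\zeta\log|\tau(W,\rho_k\otimes\zeta^\beta)| .$$
A geodesic with $\beta(\gamma)=0$ has $p$ lifts, each with the same $z_\gamma$. Any other geodesic is covered by a single geodesic, for which $z_\gamma$ is replaced by $z_\gamma^p$.

Apply Lemma 4.1 to $\widetilde W$ and to $W$, and subtract. Since $1-x^p=(1-x)\prod_\zeta(1-\zeta x)$, we obtain
$$\sum_\zeta\log|\tau(W,\rho_k\otimes\zeta^\beta)|=(p-1)c_k\operatorname{vol}(W)+\sum_\zeta\sum_\gamma G(\gamma,\zeta^{\beta(\gamma)}).\tag{4.1}$$

*Step 2: filling the cusps.* Let $(N,\alpha)$ be admissible with $d=1$, and write $\Delta(t)=\Delta_k(N,\alpha)$. For each cusp $T$ choose a basis $\lambda,\nu$ of $\pi_1T$ with $\alpha(\lambda)=0$. Let $p$ be a prime that divides none of the nonzero integers $\alpha(\nu)$. Let $\Lambda_T^p\subset\Lambda_T$ be the sublattice spanned by $\lambda$ and $p\nu$. We claim that
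$$\begin{aligned}\sum_\zeta\log|\Delta(\zeta)|={}&(p-1)c_k\operatorname{vol}(N)+\sum_\zeta\sum_\gamma G(\gamma,\zeta^{\alpha(\gamma)})\\&+\sum_T\Big(H(\Lambda_T^p)-H(\Lambda_T)+{1\over2}\log p\Big).\end{aligned}\tag{4.2}$$
For closed $N$ this is (4.1).

Otherwise, fill every cusp along $\lambda+jp\nu$ to obtain a closed manifold $N_j$. The reduction of $\alpha$ modulo $p$ descends to a homomorphism $\beta$ on $\pi_1N_j$. Each core is homotopic to the corresponding $\nu$, so $\beta$ is nonzero on it.

Let $\rho_{k,j}$ be the representation $\rho_k$ of $N_j$, and put $\sigma=\rho_{k,j}\otimes\zeta^\beta$. For a core $\gamma$ write $z=z_\gamma$, $\ell=\ell_\gamma$ and $\xi=\zeta^{\beta(\gamma)}$. The eigenvalues of $\sigma(\gamma)$ are $\xi z^a$ with $|a|\le k$, and none equals $1$. So the filling solid tori and their boundaries are acyclic. The gluing formula for torsion [**Tur01**] gives
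$$\log|\tau(N,\sigma)|=\log|\tau(N_j,\sigma)|+\sum_{\rm cores}\log|\det(1-\sigma(\gamma))|,\tag{4.3}$$
with one term for each cusp. By Lemmas 4.2 and 3.3(1), the left side tends to $\log|\Delta(\zeta)|$ as $j\to\infty$.

Sum (4.3) over $\zeta$ and substitute (4.1). The volumes converge. The sum over the geodesics other than cores converges to the corresponding sum for $N$. Indeed, Lemma 3.3(3) handles the geodesics shorter than $L$, and Lemma 3.1(2) bounds the rest uniformly in $j$.

It remains to collect the terms that belong to one core. We have
$$\log|\det(1-\sigma(\gamma))|=\log|1-\xi|+\sum_{a=1}^k\Big(\log|1-\xi z^a|+\log|1-\xi^{-1}z^a|+a\ell\Big).$$
The two orientations of the core contribute $G(\gamma,\xi)+G(\gamma,\xi^{-1})$ to (4.1). These are exactly the missing logarithms with $a>k$. As $\zeta$ varies, $\xi$ runs through the nontrivial $p$th roots of unity. The total is therefore
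$$\log p+2\sum_{a\ge1}\log|1-z^{pa}|-2\sum_{a\ge1}\log|1-z^a|+{(p-1)k(k+1)\over2}\,\ell .$$
Apply (3.3) to the complex length of $\gamma$ and to $p$ times that length. Since $\ell\to0$, the total becomes
$$H(\Lambda')-H(\Lambda_\gamma)+{1\over2}\log p+o(1),$$
where $\Lambda'=\mathbf Z\cdot2\pi i+\mathbf Z\cdot p(\ell+i\theta_\gamma)$.

Under $v_j$, the lattice $\Lambda'$ corresponds to the subgroup $\langle\lambda+jp\nu,\ p\nu\rangle=\langle\lambda,\ p\nu\rangle$, which does not depend on $j$. By Lemma 3.3(2), $H(\Lambda')\to H(\Lambda_T^p)$ and $H(\Lambda_\gamma)\to H(\Lambda_T)$. This proves (4.2).

*Step 3: averaging.* Divide (4.2) by $p-1$ and let $p\to\infty$.

By Lemma 4.2, the zeros and poles of $\Delta$ on the unit circle are roots of unity. If $b$ is a root of unity, or if $|b|\neq1$, then for large primes $p$,
$$\sum_\zeta\log|\zeta-b|=\log|1+b+\cdots+b^{p-1}|=p\log\max(1,|b|)+O(\log p).$$
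By Jensen's formula, the left side of (4.2), divided by $p-1$, tends to $m(\Delta)$.

If $\gamma$ is null, then $G(\gamma,\zeta^{\alpha(\gamma)})=G(\gamma,1)$ for all $\zeta$. If $\gamma$ is not null and $p\nmid\alpha(\gamma)$, then
$${1\over p-1}\sum_\zeta G(\gamma,\zeta^{\alpha(\gamma)})={1\over p-1}\sum_{a>k}\big(\log|1-z_\gamma^{pa}|-\log|1-z_\gamma^a|\big),$$
which tends to $0$. Lemma 3.1 allows us to pass to the limit inside the sum over $\gamma$.

Finally, evaluate (3.1) for $\Lambda_T^p$ with the primitive vector $\lambda$. Here $y=p\,y_T$, so
$$H(\Lambda_T^p)=-{\pi\over6}\,p\,y_T+O(\log p).$$
This proves the theorem for $d=1$.

*Step 4: several variables.* Let $d\ge2$. Let $\alpha_n$ be the composite of $\alpha$ with the map
$$(x_1,\ldots,x_d)\mapsto x_1+nx_2+\cdots+n^{d-1}x_d .$$
If $\alpha(g)\ne0$, then $\alpha_n(g)\ne0$ for all large $n$. In particular, $(N,\alpha_n)$ is eventually admissible.

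The torsion $\Delta_k(N,\alpha)$ is an alternating product of nonzero minors of the boundary matrices. For large $n$ these minors remain nonzero after the substitution $u_i=t^{n^{i-1}}$, and they then compute $\Delta_k(N,\alpha_n)$. By Lemma 4.3,
$$m(\Delta_k(N,\alpha_n))\to m(\Delta_k(N,\alpha)).$$

The geodesic sums for $\alpha_n$ tend to the sum for $\alpha$, by dominated convergence. If $\alpha$ has a kernel on $\pi_1T$, then $\alpha_n$ eventually has the same kernel there. If $\alpha$ is injective on $\pi_1T$, then the generator of the kernel of $\alpha_n$ becomes arbitrarily long, and the cusp term tends to $0=y_T$. ∎

## 5. Proof of Theorem 2.3.

We estimate the terms in Theorem 2.2. Since $0\le y_T\le Y(\Lambda_T)$, the cusp terms total at most $CV$ in absolute value, by Lemma 3.2. The same is true of the geodesics that are not short, by Lemma 3.1(2).

Let $\gamma$ be a short null geodesic, and put
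$$D(\gamma)={1\over2}\log{1\over\ell_\gamma}-2\sum_{a=1}^k\log|1-z_\gamma^a| .$$
By (3.3), its two orientations together contribute
$$2\sum_{a>k}\log|1-z_\gamma^a|=D(\gamma)+H(\Lambda_\gamma)+{1\over2}\log2\pi+{\ell_\gamma\over12}.\tag{5.1}$$
By (3.2) this differs from $D(\gamma)$ by at most $C\,Y(\Lambda_\gamma)$. Lemma 3.2 now gives (1).

To prove (2) we bound $D(\gamma)$. Write $Y=Y(\Lambda_\gamma)$. For each $a\ge1$ we have $z_\gamma^a=e^{-v}$ for some $v\in\Lambda_\gamma$ with $\operatorname{Re}v>0$ and $|\operatorname{Im}v|\le\pi$. In this half-strip, $|1-e^{-v}|\ge C^{-1}\min(1,|v|)$. Also $|v|^2\ge2\pi\ell_\gamma/Y$, and $\ell_\gamma/Y<1$. Therefore
$$C^{-1}\,\ell_\gamma/Y\ \le\ |1-z_\gamma^a|^2\ \le\ 4 .$$
It follows that
$${1\over2}\log{1\over\ell_\gamma}-k\log4\ \le\ D(\gamma)\ \le\ \Big(k+{1\over2}\Big)\log{1\over\ell_\gamma}+CkY.$$
Sum over $\gamma$, using Lemmas 3.1(1) and 3.2. Since $0\le c_k-k^2/\pi\le k$, part (2) follows from (1) after enlarging $C_0$. ∎

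## 6. Proofs of Theorems 2.4 and 2.5.

Both theorems use the following continuity statement. For subgroups of $H_1N$ we write $K_j\to K$ if each element of $K$ lies in $K_j$ for all large $j$, and each other element lies outside $K_j$ for all large $j$.

**Lemma 6.1.** Let $N_j$ be fillings of $N$ as in Lemma 3.3. Let $(N_j,\alpha_j)$ be admissible pairs in which no core is null. Let $K_j$ be the kernel of the map that $\alpha_j$ induces on $H_1N$, and suppose that $K_j\to K$. Then $H_1N/K$ is free abelian, the quotient map $\alpha$ makes $(N,\alpha)$ admissible, and
$$m(\Delta_k(N_j,\alpha_j))\to m(\Delta_k(N,\alpha)).$$

**Proof.** Each $H_1N/K_j$ is torsion-free, and hence so is $H_1N/K$.

Suppose that $T$ is filled. Since the core is not null, the kernel of $\alpha_j$ on $\pi_1T$ is generated by the filling slope. The slopes tend to infinity, so $\alpha$ is injective on $\pi_1T$ and $y_T=0$.

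Suppose that $T$ is not filled. If $\alpha$ were trivial on $\pi_1T$, then so would $\alpha_j$ be for large $j$. Thus $(N,\alpha)$ is admissible. If $\alpha$ has a kernel on $\pi_1T$, then $\alpha_j$ eventually has the same kernel. If it has none, then any nonzero elements of the kernels of the $\alpha_j$ on $\pi_1T$ tend to infinity with $j$. The cusp shapes converge, so in both cases the cusp terms tend to $y_T$.

The volumes converge, and the cores do not occur in the geodesic sums. For fixed $L$ and large $j$, the bijection of Lemma 3.3(3) matches null geodesics with null geodesics. The tails are uniformly small by Lemma 3.1(2). The conclusion follows from Theorem 2.2. ∎

**Proof of Theorem 2.4.** Let $N$ be the complement of $l$, and let $\nu,\lambda$ be the meridian and longitude of $l_d$. The complement of $l(q)$ is the filling of $N$ along $\nu+q\lambda$. Its core is homotopic to $\lambda$. The subgroup $K_q$ is generated by $[\nu]+q[\lambda]$. In the basis of meridians, $[\lambda]$ has coordinates ${\rm Lk}(l_i,l_d)$ for $i<d$, and last coordinate $0$.

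In case (1), $[\lambda]\ne0$. The core is not null and $K_q\to0$, so Lemma 6.1 applies.

In case (2), $[\lambda]=0$. The core $\gamma$ is null and $K_q$ is independent of $q$. As in the proof of Lemma 6.1, all terms in Theorem 2.2 other than those of the core have a finite limit.

By Lemma 3.3(2), $v_q(\nu)+qv_q(\lambda)=2\pi i$, and $v_q(\nu)/v_q(\lambda)$ tends to a nonreal number $\kappa$. Thus
$$v_q(\lambda)={2\pi i\over q+\kappa+o(1)} .$$
It follows that $q^2\ell_\gamma\to2\pi|\operatorname{Im}\kappa|$, and that $q\,|1-z_\gamma^a|\to2\pi a$ for $1\le a\le k$. Hence $D(\gamma)-(2k+1)\log q$ converges. Since $H(\Lambda_\gamma)$ also converges, (5.1) completes the proof. ∎

**Proof of Theorem 2.5.** For $k\ge k_0$, Theorem 2.3(2) gives
$$m(\Delta_k(N,\alpha))\ \ge\ {k^2\over2\pi}\operatorname{vol}(N)+{1\over2}S(N,\alpha).\tag{6.1}$$
Since $S\ge0$, part (1) follows from Lemma 3.3.

Suppose that $x_j=m(\Delta_k(N_j,\alpha_j))$ converges to $x$. By (6.1) the volumes are bounded. After passing to a subsequence, the $N_j$ are fillings of one manifold $N$, as in Lemma 3.3. By (6.1) again, $S(N_j,\alpha_j)$ is bounded. The lengths of the cores tend to $0$, so for large $j$ no core is null.

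Since $H_1N$ is countable, a diagonal argument gives a further subsequence along which $K_j\to K$ for some subgroup $K$. By Lemma 6.1, $x=m(\Delta_k(N,\alpha))$. This proves (2).

For (3), define the *size* of an admissible pair to be $d$ plus the number of cusps. We show by induction that every $x\in\mathcal L_k^{(n)}$ is attained by a pair of size at least $n$. This is clear for $n=0$.

For $n\ge1$, write $x=\lim x_j$, where $x_j\ne x$ is attained by a pair $(N_j,\alpha_j)$ of size at least $n-1$. Construct the limit pair $(N,\alpha)$ as above. The manifold $N$ has at least as many cusps as $N_j$. Since $K$ is finitely generated, $K\subset K_j$ for large $j$. So the rank of $\alpha$ is at least that of $\alpha_j$.

If the two pairs had the same size, no cusp would be filled and $K_j/K$ would have rank zero. As $H_1N/K$ is torsion-free, this would give $N_j=N$ and $K_j=K$, and therefore $x_j=x$. Hence $(N,\alpha)$ has size at least $n$, which completes the induction.

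Both $d$ and the number of cusps are at most $b_1(N)$. So $n+1\le2b_1(N)+1\le C\operatorname{vol}(N)$, by Lemma 3.1(1). Now (3) follows from (6.1). ∎

## 7. An example and two questions.

**Example 7.1.** Let $l$ be the figure-eight knot, and take $k=2$. Up to a unit (see [**God17**]),
$$\Delta_{l,2}=(t-1)(t^4-9t^3+44t^2-9t+1),\qquad m(\Delta_{l,2})\approx3.741 .$$
The volume is approximately $2.02988$, and $y_T=1/(2\sqrt3)$. The two shortest unoriented geodesics lie in a fiber, so they are null. Their complex lengths are approximately $1.08707\pm1.72277\,i$. The first terms of Theorem 2.2 are as follows.

| Term | Value |
|---|---:|
| Volume | $3.984$ |
| Cusp | $-0.151$ |
| Shortest geodesics | $-0.094$ |
| Sum | $3.739$ |

The longer null geodesics account for the remaining $0.002$.

**Question 7.2.** What is the least $k$ for which $m(\Delta_{l,k})/\operatorname{vol}(l)$ has a positive lower bound over all hyperbolic links?

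The representations of dimension $2$ and $3$ lie outside the range in which Lemma 3.1(2) gives convergence, and our proof does not apply to them.

**Question 7.3.** Is the volume of a hyperbolic knot bounded by a constant times the logarithmic Mahler measure of the torsion polynomial of [**DFJ12**]? Is this so at least for fibered knots?
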